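\documentclass{amsart}
\usepackage{amssymb,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PP}{\mathsf P}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\tr}{tr}

\title[Schur positivity from long paths]
{Schur positivity from long paths: bipartite graphs and subdivisions of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05, 05C15, 05C05}
\keywords{chromatic symmetric function, Schur positivity, tree, subdivision,
perfect matching, Edrei--Thoma theorem}

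\begin{document}

\begin{abstract}
Which trees have a Schur-positive chromatic symmetric function? The answer is known for three-legged spiders, by arguments adapted to that family. We give a general criterion, in the spirit of P\'olya's theorem on positive polynomials, for a signed expansion to become Schur positive after multiplication by a series that encodes a long path. It has two main consequences. First, for any rooted bipartite graph of order $n$, attaching a path at the root gives a Schur-positive graph for all large lengths if and only if, for all large lengths, no negative coefficient occurs at a shape with at most $n^2$ cells outside its first two rows. Second, bipartite graphs with perfect matchings can be hung on a path without destroying Schur positivity if they are spaced far enough apart, and the spacing does not depend on how many there are. It follows that every tree has a Schur-positive subdivision, and that the number of Schur-positive trees grows exponentially with the order.
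\end{abstract}
\maketitle

\section{Introduction}

The chromatic symmetric function $X_G$ of Stanley \cite{Sta95} is the generating function of the proper colorings of a graph $G$. The graph is called \emph{Schur positive}, or \emph{$e$-positive}, when $X_G$ has nonnegative coefficients in the Schur basis, or in the elementary basis. The second property implies the first.

The broadest positive results concern claw-free graphs. Gasharov \cite{Gas96} proved that incomparability graphs of $(3+1)$-free posets are Schur positive, and Hikita \cite{Hik24} proved that they are $e$-positive. The conjecture that all claw-free graphs are Schur positive, recorded in \cite{Sta98}, was refuted by Matherne and Morales \cite{MM26} and by Prajapati \cite{Pra26}.

Every tree other than a path contains a claw, so these theorems say almost nothing about trees. Dahlberg, She, and van Willigenburg \cite{DSv20} studied both kinds of positivity for trees. The $e$-positive ones are severely restricted: their degrees are at most four \cite{Tom24}. For Schur positivity there are obstructions \cite{DSv20,RS20,WW23}, while positive results have come one family at a time. Thibon and Wang \cite{TW23} treated the spiders $S(a,2,1)$ and $S(a,4,1)$. Wang and Wang treated $S(a,b,2)$ in \cite{WW26a}, and then classified all three-legged spiders in \cite{WW26b}. We know of no published infinite family of Schur-positive trees with two or more branch vertices.

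Our motivating problem is to find a reason for Schur positivity that applies to trees of arbitrary shape. For a rooted graph $G$, let $G^L$ be obtained by attaching a path of length $L$ at the root. The path--clique bootstrap of \cite{WW26a} proves that $G^L$ is Schur positive by showing that certain clique extensions of $G$ are. We start from the same recurrence, but ask only that these extensions take positive \emph{values} at Schur-positive specializations. For a chromatic symmetric function this is nearly automatic. Our contributions fall into two groups.

\medskip\noindent\textbf{1. A positivity criterion.}
Theorem~\ref{thm:polya} converts positivity of values into positivity of Schur coefficients. It concerns products $FQ$, where $Q=1/(1-\sum_{k\ge2}(k-1)e_k)$. Apart from two numerical conditions, it only requires information on shapes with boundedly many cells outside the first two rows.

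The extreme-point argument in its proof is that of the Kerov--Vershik ring theorem \cite{KV84}. Similar arguments were used by Handelman \cite{Han85} for characters of compact groups, and by Burgdorf, Scheiderer, and Schweighofer \cite{BSS12} for polynomials with zeros. Fritz \cite{Fri24} proved an asymptotic Schur positivity theorem in a fixed number of variables. Here the number of variables is unbounded, and the main task is to control the specializations that degenerate to two variables.

\medskip\noindent\textbf{2. Applications to graphs.}
Theorem~\ref{thm:finite} characterizes the rooted bipartite graphs $G$ such that $G^L$ is Schur positive for all large $L$. The condition involves only finitely many coefficient sequences.

Theorem~\ref{thm:chain} is a local sufficient condition for graphs of unbounded complexity. Call a rooted bipartite graph with at least three vertices a \emph{bead} if deleting its root leaves a graph with a perfect matching. Each bead has a finite clearance, and a path carrying any number of beads is Schur positive when their clearances are respected.

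Table~\ref{tab:results} lists the consequences. In particular, and in contrast with $e$-positivity, Schur positivity puts no restriction on the homeomorphism type of a tree.

\begin{table}[ht]
\caption{The main results.}
\label{tab:results}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{42mm}p{58mm}l@{}}
\toprule
\textbf{Graphs} & \textbf{Schur positivity} & \textbf{Result}\\
\midrule
$G^L$, with $G$ bipartite of order $n$ & Holds for all large $L$ exactly when it does so on shapes with $\mu_3+\mu_4+\dots\le n^2$ & Thm.~\ref{thm:finite}\\
Paths with well-spaced beads & Always holds & Thm.~\ref{thm:chain}\\
Subdivisions of a given tree & Holds for infinitely many & Thm.~\ref{thm:subdivision}\\
Trees of order $n$ & Holds for exponentially many & Thm.~\ref{thm:exponential}\\
$S(L,a_1,\dots,a_d)$, $L$ large & Holds exactly when at most one $a_i$ is odd & Thm.~\ref{thm:spider}\\
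\bottomrule
\end{tabular}
\end{table}

Two limitations should be stated. Our proofs use compactness and give no explicit value for ``large'', so they do not replace the exact thresholds of \cite{WW26b}. Also, Theorem~\ref{thm:finite} treats both parities of $L$ together and does not decide each one separately.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:tools} develops the tools. Sections~\ref{sec:finite} and~\ref{sec:chain} prove the two main theorems. Section~\ref{sec:trees} draws the conclusions for trees.

\section{Preliminaries}
\label{sec:pre}

Let $\Sym$ be the algebra of symmetric functions in $x_1,x_2,\dots$ over $\mathbb R$, with the notation of \cite{Mac95}. A \emph{series} is a formal sum $F=\sum_{d\ge0}F_d$, where $F_d\in\Sym$ is homogeneous of degree $d$. We write $[s_\mu]F$ for a Schur coefficient, and say that $\mu$ \emph{occurs} in $F$ if it is nonzero. We write $F\succeq F'$ if all Schur coefficients of $F-F'$ are nonnegative, and put $|F|=\sum_\mu\bigl|[s_\mu]F\bigr|s_\mu$. By the Littlewood--Richardson rule, $|FF'|\preceq|F||F'|$. The letter $C$ denotes a positive constant that may change from line to line.

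Let $\unlhd$ be the dominance order. For partitions of the same size,
\begin{equation}\label{eq:dom}
\mu\unlhd\nu\quad\Longrightarrow\quad s_\mu\preceq e_{\nu'}\quad\text{and}\quad e_\nu\preceq e_\mu.
\end{equation}
The first inequality is the positivity of Kostka numbers. The second underlies the dominance-matching criteria of \cite[\S3.2]{WW26a}, where a proof can be found. In particular, $e_{a+b}\preceq e_ae_b$, and $|Z|\preceq Ce_1^z$ for every homogeneous $Z$ of degree $z$. We also use Pieri's rule: $e_ks_\mu$ is the sum of the $s_\nu$ such that $\nu/\mu$ is a vertical strip of size $k$.

The \emph{profile} of a partition $\mu$ is the pair $(h;\rho)$, where $h=\mu_1-\mu_2$ and $\rho=(\mu_3,\mu_4,\dots)$. Its \emph{depth} and \emph{excess} are
\[
\dep(\mu)=|\rho|\qquad\text{and}\qquad \ex(\mu)=2\mu_1-|\mu|=h-|\rho|.
\]
A series has \emph{excess at most $c$}, or \emph{depth at least $r$}, if every partition occurring in it does. For $k\ge2$, the function $e_k$ has excess $2-k$ and depth $k-2$. Every shape occurring in $s_\mu s_\nu$ contains $\mu$, so multiplication never lowers depth.

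The function $s_\mu$ has degree $\mu_1$ in $x_1$, with leading coefficient $s_{(\mu_2,\mu_3,\dots)}(x_2,x_3,\dots)$. Hence a homogeneous $F$ of degree $d$ has excess at most $c$ exactly when its degree in $x_1$ is at most $(d+c)/2$. In that case let $\pi_c(F)\in\Sym$ be the coefficient of $x_1^{(d+c)/2}$, read as a symmetric function of the other variables. It is zero if $d+c$ is odd. We extend $\pi_c$ additively to series. Thus $\pi_c(s_\mu)=s_{(\mu_2,\mu_3,\dots)}$ if $\ex(\mu)=c$, and $\pi_c(s_\mu)=0$ if $\ex(\mu)<c$. Excess bounds add under multiplication, and
\[
\pi_{c+c'}(FF')=\pi_c(F)\,\pi_{c'}(F').
\]

Graphs are finite and simple, $|G|$ is the order of $G$, and $\alpha(G)$ is its independence number. We have $X_G=\sum_\kappa\prod_{v}x_{\kappa(v)}$, summed over the proper colorings $\kappa$. It has excess at most $c=2\alpha(G)-|G|$, and
\begin{equation}\label{eq:top}
\pi_c(X_G)=\sum_IX_{G-I},
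\end{equation}
where $I$ runs over the maximum stable sets.

A \emph{positive specialization} is an algebra homomorphism $\psi\colon\Sym\to\mathbb R$ with $\psi(s_\mu)\ge0$ for all $\mu$. These were classified in \cite{Edr52,Tho64}.

\begin{theorem}[Edrei, Thoma]\label{thm:thoma}
For every positive specialization $\psi$ there are summable nonnegative sequences $(a_i)$, $(b_i)$ and a number $\gamma\ge0$ such that $\psi(p_1)=\gamma+\sum_ia_i+\sum_ib_i$ and $\psi(p_k)=\sum_ia_i^k+(-1)^{k-1}\sum_ib_i^k$ for $k\ge2$.
\end{theorem}

\begin{lemma}\label{lem:values}
If $\psi$ is a positive specialization, then $\psi(X_G)\ge0$ for every graph $G$. The inequality is strict if $G$ is $k$-colorable and $\psi(e_k)>0$.
\end{lemma}

\begin{proof}
Let $\psi_1$ be evaluation at $(a_i)$, and define $\psi_2$ by $\psi_2(p_j)=\psi(p_j)-\psi_1(p_j)$. Splitting the colors into two alphabets gives
\[
\psi(X_G)=\sum_{U\subseteq V(G)}\psi_1(X_{G[U]})\,\psi_2(X_{G-U}).
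\]
By \cite[\S2]{Sta95}, each $X_H$ is a nonnegative combination of the functions $(-1)^{|\lambda|-\ell(\lambda)}p_\lambda$, in which $p_1^{|H|}$ has coefficient $1$. Hence $\psi_2(X_H)\ge\psi_2(p_1)^{|H|}$, and all terms above are nonnegative. If $\psi_2(p_1)>0$, the term $U=\emptyset$ is positive. Otherwise $\psi=\psi_1$, and $\psi(e_k)>0$ means that at least $k$ of the $a_i$ are positive. A proper $k$-coloring then contributes a positive term.
\end{proof}

\section{General tools for long paths}
\label{sec:tools}

We first collect inequalities for the series $Q$. We then prove the positivity criterion, and finally relate $Q$ to graphs.

\subsection{The path series}

Put $u=\sum_{k\ge2}(k-1)e_k$ and $Q=1/(1-u)$. For a composition $I=i_1i_2\cdots$, let $v_I=\prod_j(i_j-1)$ and $e_I=\prod_je_{i_j}$. Then $Q_n=\sum_{I\vDash n}v_Ie_I$, and only compositions with all parts at least $2$ contribute. For $k\ge0$ and $n\ge1$, define
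\[
S^k_n=\sum_{l=1}^n(k+l-1)e_{k+l}Q_{n-l}.
\]
This is the sum of $v_Ie_I$ over the compositions of $k+n$ whose first part exceeds $k$. In particular, $S^0_n=Q_n$.

\begin{lemma}\label{lem:Q}
For all $k\ge0$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q_aQ_n\preceq Q_{a+n}$ and $S^k_aQ_n\preceq S^k_{a+n}$.
\item $e_n\preceq2^{2-n}Q_n$ for $n\ge2$.
\item $S^k_{a+n}\preceq10\,(S^k_aQ_n+S^k_{a-1}Q_{n+1})$ for $a\ge5$ and $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Concatenation of compositions gives (i). For (ii), note that $e_I\succeq e_n$ for all $I\vDash n$. Moreover $\sum_{I\vDash n}v_I=2^{n-2}$, because these sums have generating function $(1-t)^2/(1-2t)$.

For (iii), we first show that
\begin{equation}\label{eq:reverse}
S^k_n\preceq9e_2S^k_{n-2}\qquad(n\ge6).
\end{equation}
Modify the end of each composition $I$ contributing to $S^k_n$ by the applicable rule:
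\begin{align*}
(\dots,2)&\mapsto(\dots), & (\dots,p)&\mapsto(\dots,p-2)\quad(p\ge4),\\
(\dots,2,3)&\mapsto(\dots,3), & (\dots,p,3)&\mapsto(\dots,p-1,2)\quad(p\ge3).
\end{align*}
Each rule is injective and, as $n\ge6$, gives a composition $J$ contributing to $S^k_{n-2}$. By \eqref{eq:dom}, $e_I\preceq e_2e_J$. The ratio $v_I/v_J$ is at most $1$, $3$, $1$, and $4$, respectively. This proves \eqref{eq:reverse}.

Now sort the compositions contributing to $S^k_{a+n}$ by their partial sums near $q=k+a$. Those with partial sum $q$ contribute $S^k_aQ_n$, and those with partial sum $q-1$ contribute $S^k_{a-1}Q_{n+1}$. Those with partial sum $q+1$ contribute $S^k_{a+1}Q_{n-1}\preceq9S^k_{a-1}Q_{n+1}$, by \eqref{eq:reverse}. In every other composition, the position $q$ cuts a part into two pieces $i,i'\ge2$. Since $(i+i'-1)e_{i+i'}\preceq3(i-1)(i'-1)e_ie_{i'}$, these contribute at most $3S^k_aQ_n$.
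\end{proof}

For integers $r\ge0$ and $c\ge-r$, put
\[
\Gamma_{c,r}=e_3^r\,(1+e_1+\dots+e_1^{c+r}).
\]
It has excess at most $c$ and depth at least $r$. Note that $\Gamma_{0,0}=1$.

\begin{lemma}\label{lem:support}
Let $\Gamma=\Gamma_{c,r}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\ex(\mu)\le c$, $\dep(\mu)\ge r$, and $d=|\mu|\ge c+4r+3$, then $s_\mu\preceq(\Gamma Q)_d$. When $c=r=0$, the bound on $d$ is not needed.
\item If $Z$ is homogeneous of degree $z$, then $|Z|e_m\preceq C2^{-m}(\Gamma Q)_{z+m}$ for all large $m$, with $C$ independent of $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Note that $\ex(\mu)\equiv d\pmod2$. If $d\equiv c$, put $(h,r')=(c+r,r)$. Otherwise put $(h,r')=(c+r-1,r)$ if $c+r\ge1$, and $(h,r')=(0,r+1)$ if $c+r=0$. In all cases $\ex(\mu)\le h-r'$ and $\dep(\mu)\ge r'$, and $p=(d-h-r')/2$ is an integer with $p\ge r'$. Hence $\mu\unlhd(p+h,p,r')$. By \eqref{eq:dom},
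\[
s_\mu\preceq e_1^he_3^{r'}e_2^{p-r'}\preceq(\Gamma Q)_d.
\]
For $c=r=0$, the only remaining shapes are $\emptyset$ and $(1,1)$.

(ii) Fix $m_1$ so large that (i) applies to all shapes occurring in $|Z|e_{m_1}$. Then use $e_m\preceq e_{m_1}e_{m-m_1}$ and Lemma~\ref{lem:Q}(i)--(ii).
\end{proof}

\subsection{A P\'olya-type criterion}

Call a series $F$ \emph{tame} if there are $C$ and $z$ such that $|F_d|\preceq Cd\,e_1^ze_{d-z}$ for all large $d$. Sums of tame series are tame, and $uH$ is tame for every $H\in\Sym$. In a tame series, only finitely many shapes of any given depth or excess occur.

If $\psi$ is a positive specialization with $\psi(u)=1$, then $\psi(Q_n)\le1$ by induction, and so $\psi(e_n)\le2^{2-n}$ for $n\ge2$. Hence $\psi(F)=\sum_d\psi(F_d)$ converges absolutely for every tame $F$.

\begin{theorem}\label{thm:polya}
Let $r\ge0$ and $c\ge-r$. Let $F$ be a tame series of excess at most $c$, with $F_d=0$ for $d<c+4r+3$. Suppose that the following conditions hold.
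\begin{enumerate}[label=\textup{(\alph*)}]
\item $\psi(F)>0$ for every positive specialization with $\psi(u)=1$ and $\psi(e_3)>0$.
\item $\psi(\pi_cF)>0$ for every positive specialization with $\psi(e_1)=1$ and $\psi(e_2)>0$.
\item $[s_\mu]F\ge0$ whenever $\dep(\mu)<r$. For every profile $(h;\rho)$ with $|\rho|=r$ and $0\le h\le c+r$, the sum $t_{h,\rho}$ of $[s_\mu]F$ over all $\mu$ with this profile is positive.
\end{enumerate}
Then there is $\delta>0$ such that $(FQ)_n\succeq\delta\,(\Gamma_{c,r}Q)_n$ for all large $n$.
\end{theorem}

\begin{proof}
Let $F^{<}$ be the part of the Schur expansion of $F$ with depth less than $r$, and put $Y=\Gamma_{c,r}+F^{<}$. This is a finite Schur-positive sum. By tameness and Lemma~\ref{lem:support},
\begin{equation}\label{eq:majorant}
|F_d|\preceq C(3/4)^d(YQ)_d\qquad\text{for all $d$}.
\end{equation}
Let $A$ be the subalgebra spanned by the $s_\nu$ with $\ex(\nu)\le0$. For such $\nu$ we have $s_\nu\preceq Q_{|\nu|}$. Let $M$ be the span of the $s_\mu$ occurring in $YQ$. By Lemma~\ref{lem:Q}(i), $AM\subseteq M$. The space $M$ contains $Y$ and every $F_d$, and its elements have excess at most $c$.

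A \emph{state} is a linear map $\phi\colon M\to\mathbb R$ that is nonnegative on Schur-positive elements and satisfies
\begin{equation}\label{eq:state}
\phi(H)=\sum_{k\ge2}(k-1)\phi(e_kH)\qquad(H\in M).
\end{equation}
If $H\succeq0$, then induction on $k$, using $Q_k=\sum_i(i-1)e_iQ_{k-i}$, gives $\phi(Q_kH)\le\phi(H)$. Consequently
\begin{equation}\label{eq:bounds}
\phi(e_kH)\le2^{2-k}\phi(H)\quad(k\ge2),\qquad \phi\bigl((YQ)_d\bigr)\le\phi(Y).
\end{equation}
So a state with $\phi(Y)=0$ is zero. The set $\Omega$ of states with $\phi(Y)=1$ is convex, and \eqref{eq:bounds} shows that it is compact under pointwise convergence. By \eqref{eq:majorant}, the map $\phi\mapsto\phi(F)=\sum_d\phi(F_d)$ is continuous and affine on $\Omega$.

\smallskip\noindent\emph{Reduction to extreme states.}
Suppose that the conclusion fails. Then there are partitions $\lambda^{(i)}$ with $|\lambda^{(i)}|\to\infty$ and
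\[
[s_{\lambda^{(i)}}]FQ<\tfrac1i\,[s_{\lambda^{(i)}}]YQ.
\]
Since $|F|Q\preceq C\,YQ$ by \eqref{eq:majorant}, the right side is nonzero. Define
\[
\phi_i(H)=\frac{[s_{\lambda^{(i)}}]HQ}{[s_{\lambda^{(i)}}]YQ}\qquad(H\in M).
\]
By Lemma~\ref{lem:Q}, each $\phi_i$ satisfies \eqref{eq:bounds}. It satisfies \eqref{eq:state} for $H$ of degree less than $|\lambda^{(i)}|$, because $Q=1+uQ$. By dominated convergence, a subsequence converges pointwise to an element $\phi\in\Omega$ with $\phi(F)\le0$. By the Krein--Milman theorem, some extreme point $\phi$ of $\Omega$ also has $\phi(F)\le0$. We show that this is impossible.

If $\ex(\nu)\le0$, then $H\mapsto\phi(s_\nu H)$ and $H\mapsto\phi(H)-\phi(s_\nu H)$ are states with sum $\phi$. By extremality, both are multiples of $\phi$. Hence
\begin{equation}\label{eq:mult}
\phi(aH)=\psi(a)\phi(H)\qquad(a\in A,\ H\in M),
\end{equation}
where $\psi(a)=\phi(aY)$. It follows that $\psi$ is an algebra homomorphism on $A$, that $\psi(s_\nu)\ge0$, and that $\psi(u)=1$.

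\smallskip\noindent\emph{Case 1. Suppose that $\psi(e_3)>0$.}
For any $H\in\Sym$ we have $e_3^NH\in A$ when $N$ is large. The rule $\psi(H)=\psi(e_3^NH)/\psi(e_3)^N$ extends $\psi$ to a positive specialization. For $H\in M$, apply \eqref{eq:mult} to both sides of $e_3^N\cdot H=(e_3^{N-r}H)\cdot e_3^r$. This shows that $\phi$ is a constant multiple of $\psi$ on $M$. The constant is positive because $\phi(Y)=1$. So $\phi(F)>0$ by (a).

\smallskip
From now on let $\psi(e_3)=0$. Since $\psi(u)=1$ and $e_k\preceq e_2e_{k-2}$ for $k\ge4$, we have $\psi(e_2)>0$. If $\ex(\nu)<0$ and $N$ is large, Lemma~\ref{lem:support}(i) for $\Gamma_{-1,1}=e_3$ bounds $e_2^Ns_\nu$ by a multiple of some $e_3Q_d$. Hence $\psi(s_\nu)=0$. In particular, $\psi(e_2)=\psi(u)=1$.

The homomorphism $\pi_0\colon A\to\Sym$ sends the Schur functions of excess $0$ bijectively to all Schur functions. Thus $\psi=\psi'\circ\pi_0$ for a positive specialization $\psi'$ with $\psi'(e_1)=1$ and $\psi'(e_2)=\psi(e_1e_3)$.

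\smallskip\noindent\emph{Case 2. Suppose that $\psi(e_3)=0$ and $\psi(e_1e_3)>0$.}
For $H\in M$ and large $N$, we have
\[
(e_1e_3)^N\cdot H=a\cdot e_1^{c+r}e_3^r,\qquad\text{where } a=e_1^{N-c-r}e_3^{N-r}H\in A.
\]
Since $\pi_0(a)=e_2^{N-r}\pi_c(H)$, equation \eqref{eq:mult} shows that $\phi$ is a constant multiple of $\psi'\circ\pi_c$. Again the constant is positive, and $\phi(F)>0$ by (b).

\smallskip\noindent\emph{Case 3. Suppose that $\psi(e_3)=\psi(e_1e_3)=0$.}
Let $s_\mu\in M$ have depth greater than $r$. For large $N$, Lemma~\ref{lem:support}(i) bounds $e_2^Ns_\mu$ by a multiple of some $(\Gamma_{c,r+1}Q)_d$. Since $\Gamma_{c,r+1}\preceq(e_3+e_1e_3)Y$, we get $\phi(s_\mu)=0$.

Next let $s_\mu\in M$ have depth $r$. By Pieri's rule, $e_2s_\mu$ is $s_{\mu+(1,1)}$ plus terms of greater depth. As $\psi(e_2)=1$, the value $\phi(s_\mu)=y_{h,\rho}\ge0$ depends only on the profile $(h;\rho)$ of $\mu$. Therefore
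\[
\phi(F)=\phi(F^{<})+\sum_{h,\rho}y_{h,\rho}\,t_{h,\rho}.
\]
By (c), this is positive unless $\phi(F^{<})$ and all $y_{h,\rho}$ vanish. In that event $\phi(Y)=0$, which is false.

Each case contradicts $\phi(F)\le0$.
\end{proof}

\subsection{The path operator}

The following bookkeeping is close to the pointed functions of Pawlowski \cite{Paw18} and the gluing matrices of Tom and Vailaya \cite{TV25}. Let $x$ be a new variable of degree $1$. For a rooted graph $G$, let $f_G\in\Sym[x]$ be the element such that $x_if_G(x_i)$ enumerates the proper colorings in which the root has color $i$. It exists because the power sums of the other variables are $p_k-x_i^k$. Gluing graphs at their roots multiplies these elements.

Define $\Sym$-linear maps by
\[
\tr f=\sum_ix_if(x_i)\qquad\text{and}\qquad \PP f=\tr f-xf.
\]
Then $X_G=\tr f_G$, and $\PP^Lf_G$ is the element of $G^L$ rooted at the far end of the new path.

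The polynomials $\eps_k=\sum_{j=0}^k(-x)^je_{k-j}$ form a basis of $\Sym[x]$ over $\Sym$. Here $\eps_k(x_i)$ is $e_k$ in the variables other than $x_i$, so $f_{K_{k+1}}=k!\,\eps_k$. We have
\begin{equation}\label{eq:basis}
x\eps_k=e_{k+1}-\eps_{k+1},\qquad \tr\eps_k=(k+1)e_{k+1},\qquad \PP\eps_k=ke_{k+1}+\eps_{k+1}.
\end{equation}
Induction on $m$, with the compositions sorted by their last part, gives
\begin{equation}\label{eq:iterate}
\PP^m\eps_k=\eps_{k+m}+\sum_{a=0}^{m-1}S^k_{m-a}\,\eps_a.
\end{equation}

Write $f=\sum_kf[k]\eps_k$, and apply $\preceq$ and $|\cdot|$ to each coordinate $f[k]$. For $l,n\ge1$, put
\[
\Phi_l(f)=\sum_k(k+l-1)e_{k+l}f[k],\qquad \sigma_n(f)=(\PP^nf)[0].
\]
By \eqref{eq:iterate},
\begin{equation}\label{eq:sigma}
\sigma_n(f)=\sum_kf[k]S^k_n=\sum_{l=1}^n\Phi_l(f)Q_{n-l}.
\end{equation}
Moreover, $(\PP^nf)[a]$ equals $\sigma_{n-a}(f)$ for $a<n$, and $f[a-n]$ for $a\ge n$.

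An \emph{operator of degree $t$} is a composite of copies of $\PP$ and multiplications by homogeneous elements of $\Sym[x]$ that raises degrees by $t$.

\begin{lemma}\label{lem:crude}
For every operator $T$ of degree $t$ there is $C$ such that, for all $k\ge0$ and $l\ge1$,
\[
\Phi_l(|T\eps_k|)\preceq C(k+1)l\,e_1^te_{k+1}e_{l-1}
\qquad\text{and}\qquad
|\tr(T\eps_k)|\preceq C(k+1)e_1^te_{k+1}.
\]
\end{lemma}

\begin{proof}
The operator is a sum of composites of $\PP$, multiplication by $x$, and multiplications by homogeneous symmetric functions. By \eqref{eq:basis}, both $|\PP\eps_j|$ and $|x\eps_j|$ are at most $\eps_{j+1}+(j+1)e_{j+1}\eps_0$. Induction on the number of factors, using $e_{j+i}\preceq e_je_1^i$, gives
\[
|T\eps_k|\preceq C\sum_{i=0}^te_1^{t-i}\eps_{k+i}+C(k+1)e_{k+1}\sum_{i=0}^{t-1}e_1^{t-1-i}\eps_i.
\]
Now apply $\Phi_l$ or $\tr$, and split the elementary functions by \eqref{eq:dom}.
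\end{proof}

It follows that, for homogeneous $f$, the series
\[
\Phi(f)=\sum_{l\ge1}\Phi_l(f)\qquad\text{and}\qquad D(f)=\sum_{l\ge0}\tr(f\eps_l)
\]
are tame. Note that $l!\,\tr(f_G\eps_l)$ is the chromatic symmetric function of $G$ with $K_{l+1}$ glued at its root. Part (i) below is the identity of Qi, Tang, and Wang \cite[Prop.~3.1]{QTW26} on which the path--clique bootstrap rests.

\begin{lemma}\label{lem:amplitude}
Let $f\in\Sym[x]$ be homogeneous.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sum_{L\ge0}\tr(\PP^Lf)=D(f)\,Q$.
\item If $\psi$ is a positive specialization with $\psi(u)=1$, then $\psi(D(1))>0$ and $\psi(D(f))=\psi(D(1))\,\psi(\Phi(f))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $\tr(\PP f\cdot f')=\tr f\tr f'-\tr(xff')$ is symmetric in $f$ and $f'$. Taking $f'=\eps_l$ and summing over $l$, we obtain from \eqref{eq:basis} that
\[
D(\PP f)=D(f)-(1-u)\tr f.
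\]
Replace $f$ by $\PP^Lf$ and sum over $L$ to get (i).

For (ii), note that $D(1)=\sum_mme_m\succeq u$. The displayed identity gives $\psi(D(\PP\eps_k))=\psi(D(\eps_k))$, that is,
\[
\psi(D(\eps_{k+1}))=\psi(D(\eps_k))-k\,\psi(e_{k+1})\,\psi(D(1)).
\]
Hence $\psi(D(\eps_k))=\psi(D(1))\sum_{m>k}(m-1)\psi(e_m)$. This is the claim for $f=\eps_k$, and linearity finishes the proof.
\end{proof}

\section{Positivity characterization for graphs with a long pendant path}
\label{sec:finite}

In this section we show that a negative Schur coefficient persisting in $G^L$ can always be seen at bounded depth.

\begin{theorem}\label{thm:finite}
Let $G$ be a rooted graph of order $n$. Suppose that each of $G$ and $G^1$ has a maximum stable set whose deletion leaves a bipartite graph. Then the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G^L$ is Schur positive for all large $L$.
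\item For all large $L$, we have $[s_\mu]X_{G^L}\ge0$ whenever $\dep(\mu)\le n^2$.
\end{enumerate}
\end{theorem}

The hypothesis holds for every bipartite graph. It also holds if no two vertices of degree at least $3$ in $G$ are adjacent. Indeed, every cycle then has a nonroot vertex of degree $2$, and so meets every maximal stable set.

\begin{proof}
Only (ii)$\Rightarrow$(i) needs proof. Write $X_L=X_{G^L}$, $d_L=\tr(f_G\eps_L)$, and $r=n^2$. By Lemma~\ref{lem:amplitude}(i),
\begin{equation}\label{eq:rec}
X_L=d_L+\sum_{i=0}^{L-2}(L-i-1)e_{L-i}X_i.
\end{equation}
For an integer $j$ to be chosen large, let
\[
F=(1-u)\sum_{L\ge j}X_L=D(f_G)-(1-u)\sum_{L<j}X_L.
\]
This series is tame, and $FQ=\sum_{L\ge j}X_L$. It vanishes in degrees below $n+j$, and its first two components are $X_j$ and $X_{j+1}$. In general,
\begin{equation}\label{eq:components}
F_{n+L}=d_L+\sum_{i<j}(L-i-1)e_{L-i}X_i\qquad(L\ge j).
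\end{equation}
It suffices to verify the hypotheses of Theorem~\ref{thm:polya} for $F$.

\smallskip\noindent\emph{Conditions \textup{(a)} and \textup{(b)}.}
The numbers $2\alpha(H)-|H|$ for $H=G$ and $H=G^1$ have different parities. Let $c$ be the larger one, attained by $H=G^{L_0}$. Clearly $c\ge-r$. For $l\ge1$, gluing $K_{l+1}$ at the root gives a graph with independence number $\alpha(G^1)$. Hence $d_l$ has excess at most $c-1$ unless $l=L_0$. So $D(f_G)$, all $X_L$, and $F$ have excess at most $c$. By \eqref{eq:top},
\[
Z:=\pi_c(D(f_G))=\sum_IX_{H-I},
\]
summed over the maximum stable sets of $H$. One of the graphs $H-I$ is bipartite.

The graph $G$ is $3$-colorable. If $\psi(u)=1$ and $\psi(e_3)>0$, then Lemma~\ref{lem:values} gives $\psi(F)=\sum_l\psi(d_l)\ge\psi(X_G)>0$. This is (a). Since $\pi_0(1-u)=1-e_1$, every positive specialization with $\psi(e_1)=1$ and $\psi(e_2)>0$ satisfies $\psi(\pi_cF)=\psi(Z)>0$. This is (b).

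\smallskip\noindent\emph{Nonnegativity at depth at most $r$.}
Suppose that the inequalities in (ii) hold for $L\ge L_1$, and let $L\ge L_2:=L_1+r+3$. By Lemma~\ref{lem:crude}, $d_L$ has depth greater than $r$. So does $e_{L-i}X_i$ for $i<L_1$. For $i\ge L_1$, the coefficients of $e_{L-i}X_i$ at depth at most $r$ are nonnegative, since multiplication never lowers depth. Thus every term in \eqref{eq:rec} and \eqref{eq:components} is nonnegative at depth at most $r$. In particular, so is $F$ when $j\ge L_2$.

\smallskip\noindent\emph{Strict positivity at depth $r$.}
Call a profile of depth at most $r$ \emph{present} if some shape with this profile occurs in some $X_L$ with $L\ge L_2$. At depth at most $r$, equation \eqref{eq:rec} shows that $X_{L+2}$ is at least $e_2X_L$, and $X_{L+3}$ is at least $e_3X_L$. By Pieri's rule, a present profile therefore occurs in $X_L$ for all large $L$ of one parity. We may thus assume that the first two rows are long. Pieri's rule then gives the following propagation step:
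\begin{quote}
If $(h;\rho)$ is present and $|\rho|<r$, then so is $(h';\rho')$ whenever $\rho'$ is obtained by adding a cell to $\rho$, $h'\ge0$, and $|h'-h|\le1$.
\end{quote}
Here we use $e_2$ if $h'=h\pm1$, and $e_3$ if $h'=h$.

We next find two present profiles. The function $Z$ has degree $z=|H|-\alpha(H)\le n$. By Lemma~\ref{lem:values}, it is positive at $(1,1,0,0,\dots)$. It is also positive under the specialization that sends one-column Schur functions to $1$ and all others to $0$. So some shape with at most two rows, and some hook, occur in $Z$. Let $a$ and $b$ be minimal such that $(z-a,a)$ and $(z-b,1^b)$ occur. Then $a,b\le n-1$.

From $\sum_LX_L=D(f_G)Q$ we get $\pi_c(X_{L_0+2i})=e_1^iZ$. By minimality and Pieri's rule, $(z+i-a,a)$ and $(z+i-b,1^b)$ occur in $e_1^iZ$ for every $i$. Hence the profiles $(c+a;(a))$ and $(c+b;(1^b))$ are present. Also $c+a$ and $c+b$ are at most $\alpha(H)\le n$.

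Every partition $\rho$ of $r=n^2$ contains $(a)$ or $(1^b)$. Growing that shape to $\rho$ takes at least $n^2-n+1\ge n$ steps. These steps can move $h$ to any value between $0$ and $c+r$. So all the profiles in condition (c) are present. For large $j$, each of them has a positive coefficient in $X_j$ or in $X_{j+1}$. Since $F$ is nonnegative at depth at most $r$, condition (c) holds. Taking also $n+j\ge c+4r+3$ completes the proof.
\end{proof}

Condition (ii) is finite in the following sense. Only finitely many profiles $\kappa$ have depth at most $n^2$ and excess at most $c$. Let $t_\kappa(L)$ be the coefficient in $X_L$ of the shape with profile $\kappa$. By \eqref{eq:rec}, for large $L$ the difference $t_\kappa(L)-t_\kappa(L-2)$ is a fixed linear combination of shifted sequences of smaller depth. So each $t_\kappa$ is eventually a polynomial on each parity class, and (ii) says that none of these polynomials has a negative leading coefficient.

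\section{Schur positivity of paths carrying beads}
\label{sec:chain}

Recall that a bead is a rooted bipartite graph $(B,v)$ with at least three vertices such that $B-v$ has a perfect matching. The goal of this section is the following theorem.

\begin{theorem}\label{thm:chain}
Every bead $B$ can be assigned a positive integer $\ell(B)$ so that the following holds. Let $v_0v_1\cdots v_N$ be a path, let $B_1,\dots,B_t$ be beads, and let $0\le q_1<\dots<q_t\le N$. Suppose that
\[
q_{i+1}-q_i\ge\ell(B_i)+\ell(B_{i+1})\quad(1\le i<t),\qquad N-q_t\ge\ell(B_t),
\]
and that $q_1=0$ or $q_1\ge\ell(B_1)$. Then the graph obtained by identifying the root of each $B_i$ with $v_{q_i}$ is Schur positive.
\end{theorem}

We first show that a bead, followed by a long path, acts like a piece of path up to constant factors in the Schur order. We then construct a cone that is preserved by all beads.

\subsection{A single bead}

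Fix a bead $(B,v)$, and put $g=f_B$ and $b=|B|-1=2\beta$. The perfect matching shows that $\alpha(B-v)=\beta$. It also shows that $B$ has a bipartition into $I_0\cup\{v\}$ and $I_1$ with $|I_0|=|I_1|=\beta$.

\begin{lemma}\label{lem:top}
For every $a\ge0$, the series $F=\Phi(g\eps_a)$ has excess at most $0$. If $a\ge2$, then $\pi_0F=0$. If $a\le1$, then $\pi_0F$ is a sum of chromatic symmetric functions of graphs, one of which is edgeless.
\end{lemma}

\begin{proof}
Let $f=g\eps_a$ and $t_k=f[k]$. In this proof $\deg$ is the degree in $x_1$, and a prime means that the variable $x_1$ is omitted. Put $p=\beta$ if $a=0$, and $p=\beta+1$ if $a\ge1$. Counting vertices of color $1$ gives $\deg f(x_1)\le\beta$, and $\deg f(x_i)\le p$ for $i\ge2$.

Since $\eps_k=\eps'_k+x_1\eps'_{k-1}$, we have
\[
f=\sum_k(t_k+x_1t_{k+1})\eps'_k.
\]
Hence $\deg(t_k+x_1t_{k+1})\le p$ for all $k$. By induction, $\deg t_k\le\max(p,\deg t_0)-1$ for $k\ge1$. If $\deg t_0\ge p$, then $f(x_1)=\sum_kt_ke'_k$ has the same degree as $t_0$. Therefore, in every case,
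\[
\deg t_0\le\beta\qquad\text{and}\qquad\deg t_k\le p-1\quad(k\ge1).
\]

The function $\Phi_l(f)$ has total degree $2\beta+a+l$, and $\deg\Phi_l(f)\le\beta+1$. So its excess is at most $2-a-l$. For $(a,l)=(0,1)$, the term $k=0$ is absent. Then $\deg\Phi_1(f)\le\beta$, and the excess is at most $-1$. Thus $F$ has excess at most $0$, and only $a+l=2$ contributes to $\pi_0F$.

If $a=0$, then
\[
\pi_0F=[x_1^{\beta+1}]\Phi_2(f)=e'_1\,[x_1^\beta]t_0=e'_1\,[x_1^\beta]g(x_1).
\]
This is the sum of $e_1X_{B-v-I}$ over the maximum stable sets $I$ of $B-v$ that contain no neighbor of $v$. The choice $I=I_0$ gives an edgeless graph.

If $a=1$, then $[x_1^{\beta+1}]f=\sum_k([x_1^\beta]t_{k+1})\eps'_k$, and so
\[
\pi_0F=\sum_kke'_k\,[x_1^\beta]t_k=\sum_{i\ge2}x_i\,[x_1^{\beta+1}]f(x_i)=\sum_{i\ge2}x_i\,[x_1^\beta]g(x_i).
\]
This is the sum of $X_{B-I}$ over all maximum stable sets $I$ of $B-v$. The choice $I=I_1$ gives an edgeless graph.
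\end{proof}

\begin{proposition}\label{prop:bead}
Fix $a\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $C$ such that $|\sigma_j(g\eps_a)|\preceq CQ_{j+a+b}$ for all $j\ge1$.
\item If $a\le1$, there is $\delta>0$ such that $\sigma_j(g\eps_a)\succeq\delta Q_{j+a+b}$ for all large $j$.
\item If $a\ge2$ and $\eta>0$, then $\sigma_j(g\eps_a)\succeq-\eta Q_{j+a+b}$ for all large $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F=\Phi(g\eps_a)$. By \eqref{eq:sigma}, $\sigma_j(g\eps_a)=(FQ)_{j+a+b}$. The series $F$ is tame, has excess at most $0$, and vanishes in degrees below $3$. Lemma~\ref{lem:support} gives $|F_d|\preceq C(3/4)^dQ_d$, which proves (i).

We apply Theorem~\ref{thm:polya} with $c=r=0$. Every term of $D(g\eps_a)$ is a positive multiple of a chromatic symmetric function. For $a\le1$, the first term comes from a bipartite graph. By Lemmas~\ref{lem:values} and~\ref{lem:amplitude}(ii), we have $\psi(F)\ge0$ for all $\psi$ as in (a), with strict inequality if $a\le1$.

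Condition (c) concerns only the profile $(0;\emptyset)$, and says that $\pi_0F$ is positive at $(1,0,0,\dots)$. For $a\le1$, both (b) and (c) therefore follow from Lemmas~\ref{lem:values} and~\ref{lem:top}. This proves (ii).

For $a\ge2$, the series $F+\eta e_2^2$ satisfies (a), because $4e_2^2$ is the function of two disjoint edges. It satisfies (b) and (c), because its image under $\pi_0$ is $\eta e_1^2$. Since $e_2^2Q_{n-4}\preceq Q_n$, this proves (iii).
\end{proof}

The constants above depend on $a$. A stretch of path in front of the bead makes them uniform.

\begin{proposition}\label{prop:uniform}
There are positive integers $m,j_0$ and constants $\delta,C>0$ such that
\[
\delta S^k_{j+m+b}\preceq\sigma_j(g\,\PP^m\eps_k)\preceq CS^k_{j+m+b}
\qquad\text{for all $k\ge0$ and $j\ge j_0$}.
\]
\end{proposition}

\begin{proof}
Let $m\ge5$ and $N=j+m+b$. By \eqref{eq:iterate},
\begin{equation}\label{eq:split}
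\sigma_j(g\,\PP^m\eps_k)=\sum_{a=0}^{m-1}S^k_{m-a}\,\sigma_j(g\eps_a)+\sigma_j(g\eps_{k+m}).
\end{equation}
Let $\delta_0$ satisfy Proposition~\ref{prop:bead}(ii) for $a=0$ and $a=1$. By Lemma~\ref{lem:Q}(iii), for large $j$ these two terms add up to at least
\[
\delta_0\,(S^k_mQ_{j+b}+S^k_{m-1}Q_{j+b+1})\succeq\tfrac{\delta_0}{10}S^k_N.
\]

Consider the last term of \eqref{eq:split}. For $j\ge2$ we have $\sum_{l=1}^jl\,e_{l-1}Q_{j-l}\preceq4Q_{j-1}+2e_1Q_{j-2}$, since $l\le3(l-2)$ for $l\ge3$. Using \eqref{eq:sigma}, Lemma~\ref{lem:crude}, and $e_{k+m+1}\preceq e_{k+2}e_{m-1}$, we obtain
\[
|\sigma_j(g\eps_{k+m})|\preceq Cm\,(k+1)e_{k+2}\cdot e_1^be_{m-1}\,(Q_{j-1}+e_1Q_{j-2}).
\]
By Lemma~\ref{lem:support}(ii), for large $m$ the right side is at most
\[
C_0m2^{-m}(k+1)e_{k+2}Q_{N-2}\preceq C_0m2^{-m}S^k_N,
\]
where $C_0$ does not depend on $j$, $k$, or $m$. Fix $m$ so large that $C_0m2^{-m}\le\delta_0/30$.

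Finally, apply Proposition~\ref{prop:bead}(iii) with $\eta=\delta_0/(30m)$ to each $a$ with $2\le a<m$. For large $j$, independently of $k$, these terms add up to at least $-(\delta_0/30)S^k_N$. The lower bound follows with $\delta=\delta_0/30$. The upper bound follows from \eqref{eq:split}, Proposition~\ref{prop:bead}(i), and the estimate for the last term.
\end{proof}

\subsection{An invariant cone}

For $f\in\Sym[x]$, let $f_\pm=(|f|\pm f)/2$. Then $f=f_+-f_-$ and $f_\pm\succeq0$. For $\eta>0$, let $\KK(\eta)$ be the set of homogeneous $f$ such that
\[
f_-[0]=0\qquad\text{and}\qquad\sigma_n(f_-)\preceq\eta\,\sigma_n(f_+)\quad\text{for all $n\ge1$}.
\]
Clearly $1\in\KK(\eta)$. Comparing $\tr\eps_k=(k+1)e_{k+1}$ with $\sigma_1(\eps_k)=ke_{k+1}$, we find that
\begin{equation}\label{eq:final}
\tr f\succeq\sigma_1(f_+)-2\sigma_1(f_-)\succeq0\qquad\text{for all }f\in\KK(1/2).
\end{equation}

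\begin{lemma}\label{lem:cone}
Let $T$ be an operator of degree $t$, and let $j_0\ge1$ and $0<\delta\le C_1$. Suppose that
\[
\delta S^k_{j+t}\preceq\sigma_j(T\eps_k)\preceq C_1S^k_{j+t}\qquad\text{for all $k\ge0$ and $j\ge j_0$}.
\]
Put $\eta=\delta/(2C_1)$, and let $\eta'>0$. Then $\PP^LT$ maps $\KK(\eta)$ into $\KK(\eta')$ for all large $L$. If the hypothesis holds only for $k=0$, then still $\PP^LT1\in\KK(\eta')$ for all large $L$.
\end{lemma}

\begin{proof}
Let $f\in\KK(\eta)$. For $j\ge j_0$, equation \eqref{eq:sigma} gives
\begin{equation}\label{eq:lower}
\sigma_j(Tf)\succeq\delta\,\sigma_{j+t}(f_+)-C_1\sigma_{j+t}(f_-)\succeq\tfrac\delta2\,\sigma_{j+t}(f_+)\succeq\tfrac\delta4\,\sigma_{j+t}(|f|).
\end{equation}
Write $L=j_0+L'$, $T'=\PP^{j_0}T$, and $f'=\PP^LTf$. For $i\le L'$ we have $f'[i]=\sigma_{L-i}(Tf)\succeq0$. In particular, $f'_-[0]=0$. For $i\ge0$ we have $f'[i+L']=(T'f)[i]$. Since $\Phi_l(\eps_{i+L'})=\Phi_{l+L'}(\eps_i)$, it follows that
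\[
\sigma_n(f'_-)\preceq\sum_k|f[k]|\sum_{l=1}^n\Phi_{l+L'}(|T'\eps_k|)\,Q_{n-l}.
\]
By Lemma~\ref{lem:crude}, and then Lemma~\ref{lem:support}(ii) for large $L'$,
\begin{align*}
\Phi_{l+L'}(|T'\eps_k|)\,Q_{n-l}
&\preceq C(l+L')\,(k+1)e_{k+1}\cdot e_1^{t+j_0}e_{l+L'-1}\,Q_{n-l}\\
&\preceq C(l+L')2^{-l-L'}S^k_{n+L+t}.
\end{align*}
In the second step we use $(k+1)e_{k+1}\preceq2S^k_1$ if $k\ge1$. If $k=0$, we absorb $e_{k+1}$ into the power of $e_1$. Summing over $l$ and $k$ gives
\[
\sigma_n(f'_-)\preceq CL2^{-L}\,\sigma_{n+L+t}(|f|),
\]
with $C$ independent of $f$, $n$, and $L$. On the other hand, \eqref{eq:lower} gives
\[
\sigma_n(f'_+)\succeq\sigma_n(f')=\sigma_{n+L}(Tf)\succeq\tfrac\delta4\,\sigma_{n+L+t}(|f|).
\]
So $f'\in\KK(\eta')$ once $4CL2^{-L}\le\delta\eta'$. For $f=1$, only $k=0$ was used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Fix a bead $B$, let $g=f_B$, and take $m$ from Proposition~\ref{prop:uniform}. We use Lemma~\ref{lem:cone} three times.
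\begin{enumerate}[label=\textup{(\arabic*)}]
\item Taking $T=g\,\PP^m$, we get $\eta_B>0$ such that $\PP^Lg\,\PP^m$ maps $\KK(\eta_B)$ into $\KK(1/2)$ for all large $L$.
\item Taking $T$ to be the identity, with $\delta=C_1=1$, we see that $\PP^L$ maps $\KK(1/2)$ into $\KK(\eta_B)$ for all large $L$.
\item Taking $T$ to be multiplication by $g$, and using Proposition~\ref{prop:bead} with $a=0$, we see that $\PP^Lg\in\KK(1/2)$ for all large $L$.
\end{enumerate}
Hence there is $\ell(B)$ such that, whenever $L,L'\ge\ell(B)$, the operator $\PP^Lg\,\PP^{L'}$ maps $\KK(1/2)$ into itself and $\PP^Lg\in\KK(1/2)$.

Let $G$ be the graph in the theorem, rooted at $v_N$, and let $g_i=f_{B_i}$. Then
\[
f_G=\PP^{N-q_t}g_t\,\PP^{q_t-q_{t-1}}\cdots g_2\,\PP^{q_2-q_1}g_1\,\PP^{q_1}1.
\]
Split each power $\PP^{q_{i+1}-q_i}$ between the two adjacent beads, giving $B_i$ at least $\ell(B_i)$ factors and $B_{i+1}$ at least $\ell(B_{i+1})$. Induction on the number of beads gives $f_G\in\KK(1/2)$. By \eqref{eq:final}, $X_G=\tr f_G\succeq0$.
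\end{proof}

\section{Every tree has a Schur-positive subdivision}
\label{sec:trees}

We begin with the case of one bead.

\begin{corollary}\label{cor:matching}
Let $(G,v)$ be a rooted bipartite graph. If $G$ or $G-v$ has a perfect matching, then $G^L$ is Schur positive for all large $L$.
\end{corollary}

\begin{proof}
If $G$ is a single vertex, then $G^L$ is a path, which is $e$-positive by Lemma~\ref{lem:amplitude}(i). Otherwise either $G$ is a bead, or $G^1$ rooted at its new leaf is a bead. Apply Theorem~\ref{thm:chain} with $t=1$ and $q_1=0$.
\end{proof}

Attaching a leaf at every vertex creates a perfect matching. So every bipartite graph is an induced subgraph of a connected Schur-positive bipartite graph. For trees, subdividing suffices.

\begin{theorem}\label{thm:subdivision}
Every tree has a Schur-positive subdivision. More precisely, subdivide each edge of a tree once, and choose a leaf $v$. Then every sufficiently long extension of the pendant path ending at $v$ is Schur positive.
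\end{theorem}

\begin{proof}
We may assume that the tree has an edge. Let $G$ be the subdivided tree, rooted at $v$. Match each original vertex other than $v$ with its neighbor in the direction of $v$. This is a perfect matching of $G-v$, so Corollary~\ref{cor:matching} applies. Since $v$ is a leaf, each $G^L$ is a subdivision of the original tree.
\end{proof}

The next result uses the fact that the clearance $\ell(B)$ does not depend on the number of beads.

\begin{theorem}\label{thm:exponential}
For every tree $T$ there are $\gamma>1$ and $\theta>0$ with the following property. For all large $n$, there are at least $\gamma^n$ nonisomorphic Schur-positive trees of order $n$, each containing at least $\theta n$ vertex-disjoint copies of $T$.
\end{theorem}

\begin{proof}
Attach a leaf at every vertex of $T$, and join a new root to one vertex. This gives a bead $B$. Put $b=|B|-1$, $\ell=\ell(B)$, and $t=\lfloor n/(b+2\ell+1)\rfloor$. Hang $t$ copies of $B$ on a path with $n-tb$ vertices, taking $q_1=0$ and each $q_{i+1}-q_i\in\{2\ell,2\ell+1\}$. The last stretch has length at least $\ell$, so all $2^{t-1}$ choices give Schur-positive trees by Theorem~\ref{thm:chain}. A choice is determined by the tree together with the two ends of the path. Hence there are at least $2^{t-1}/n^2$ isomorphism classes.
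\end{proof}

Finally, the matching condition is sharp for spiders. Let $S(a_1,\dots,a_d)$ be the spider with legs of lengths $a_1,\dots,a_d$. The negative coefficient used below is the one computed for three legs in \cite{WW26b}.

\begin{theorem}\label{thm:spider}
Fix positive integers $a_1,\dots,a_d$. For all large $L$, the spider $S(L,a_1,\dots,a_d)$ is Schur positive if and only if at most one of $a_1,\dots,a_d$ is odd.
\end{theorem}

\begin{proof}
If at most one $a_i$ is odd, then $S(a_1,\dots,a_d)$, or this spider minus its center, has a perfect matching. Corollary~\ref{cor:matching} applies.

Conversely, let $G=S(L,a_1,\dots,a_d)$. If at least three legs are odd, the two color classes have sizes $p$ and $q$ with $p-q\ge2$. Setting $x_3=x_4=\dots=0$ gives $[s_{(p-1,q+1)}]X_G=-1$.

It remains to treat the case in which exactly two $a_i$ are odd and $L$ is even. Then $|G|=2k+1$ for some $k$. By the Jacobi--Trudi formula,
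\[
[s_{(k,k,1)}]X_G=[m_{(k,k,1)}]X_G-[m_{(k+1,k-1,1)}]X_G-[m_{(k+1,k)}]X_G+[m_{(k+2,k-1)}]X_G.
\]
The last two terms contribute $-1$. The first two contribute
\[
\sum_{w\in V(G)}\bigl([y^0]-[y^2]\bigr)X_{G-w}(y,y^{-1}).
\]
Let $w$ lie on the leg of length $L$, at distance $i<L$ from the center. Then $X_{G-w}(y,y^{-1})$ equals $(y+y^{-1})^2$ for odd $i$, and $2(y^2+y^{-2})$ for even $i\ge2$. These vertices contribute $1$ and $-2$, respectively. The other vertices contribute an amount bounded independently of $L$. Hence the coefficient is $-L/2+O(1)$, which is negative for large $L$.
\end{proof}

\end{document}
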